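\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{The maximum number of paths and cycles in a digraph with fixed number of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1987, Perl studied how many directed paths can join two vertices of a digraph with $m$ arcs. He solved the problem for acyclic digraphs and for digraphs with parallel arcs, and conjectured that strings of 3-diamonds are extremal among all simple digraphs. Here it is proved that a simple digraph with $m$ arcs has at most $9^{m/9}$ paths from one given vertex to another, with equality exactly for strings of 3-diamonds. This determines the maximum when $9$ divides $m$, and determines it within a factor of $1.18$ for every $m\geq 5$. It follows that the maximum number of directed cycles in a simple digraph with $m$ arcs is $\Theta(9^{m/9})$.
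\end{abstract}

\section{Introduction}
The largest possible number of paths or cycles for a given number of edges has been studied for both graphs and digraphs. With parallel edges the growth rate is $\sqrt[3]{3}$ in both settings, while the simple case is harder. In this paper the growth rate is determined for simple digraphs.

A \emph{digraph} has no loops and no parallel arcs, but may contain two opposite arcs. Let $P(m)$ be the maximum number of directed paths from a vertex $s$ to a vertex $t\neq s$ in a digraph with $m$ arcs. Let $C(m)$ be the maximum number of directed cycles in such a digraph.

Perl \cite{Perl} showed that, when parallel arcs are allowed, chains of triple arcs have the most paths. For acyclic digraphs he showed that the extremal examples are the Fibonacci digraphs, with arcs $i\to i+1$ and $i\to i+2$, and slight modifications of them (see also \cite{GP}). These results give
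\[
\Omega(1.272^m)\leq P(m)\leq 3^{m/3}.
\]
Br\`egman's inequality \cite{Bregman} easily improves the upper bound to $2^{m/2}$, and the author knows of no better one.

For general digraphs, Perl conjectured that the extremal examples are strings of 3-diamonds.\footnote{This account of \cite{Perl} follows its abstract. No proof below depends on that paper.} Here a \emph{3-diamond} consists of a directed triangle, a first vertex with an arc to each vertex of the triangle, and a last vertex with an arc from each of them. It has nine arcs and nine paths from the first vertex to the last. A \emph{string} is formed by identifying the last vertex of each piece with the first vertex of the next.

For undirected graphs, Arman and Tsaturian \cite{AT} proved that $m$ edges give $O(3^{m/3})$ cycles, and this was improved by Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle \cite{DMNNP}. Arman and Tsaturian build a cycle by successive choices and charge the choices to disjoint sets of edges. They also use a local modification to bound the degrees of an extremal graph.

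The same plan is followed here, with two changes. First, paths are encoded in the standard way as perfect matchings, so that a choice can be made at any vertex. Second, the edge budget is corrected by two further terms, which makes the induction exact. A related Fibonacci-type bound, for perfect matchings of connected cubic graphs, is due to Horak and Kim \cite{HK}.

Theorem~\ref{thm:paths} states that
\[
P(m)\leq 9^{m/9}=(1.2765\ldots)^m,
\]
and that only strings of 3-diamonds attain this bound. Together with Corollary~\ref{cor:cycles} and the examples of Section~\ref{sec:example}, it gives, for all $m\geq5$,
\begin{equation}\label{eq:main}
0.85\cdot 9^{m/9}\leq P(m)\leq 9^{m/9},\qquad 0.85\cdot 9^{m/9}\leq C(m)\leq 2\cdot 9^{m/9}.
\end{equation}
The exact value of $P(m)$ when $9\nmid m$ is not determined here.

In Section~\ref{sec:marked} a more general inequality for matchings is stated. It is proved in Sections~\ref{sec:two} and~\ref{sec:three}, and applied to digraphs in Section~\ref{sec:paths}.

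\section{Acyclic matchings in marked graphs}\label{sec:marked}
A \emph{marked graph} $G$ is a simple bipartite graph with $N$ \emph{rows} and $N$ \emph{columns}, together with a matching $M$. The edges of $M$ and their ends are called \emph{marked}, and subgraphs inherit the marked edges. Write $e(G)$ for the number of edges, $c(G)$ for the number of components, and $k(G)=N-|M|$.

A perfect matching $Q$ is \emph{acyclic} if the simple graph $Q\cup M$ has no cycle. Let $a(G)$ be the number of acyclic perfect matchings. A vertex set is \emph{balanced} if it has equally many rows and columns. Two vertices are \emph{twins} if they have the same neighbours, and a vertex of degree three is \emph{cubic}.

Put $x=9^{-1/9}$, $b=6x^7$, $\gamma=bx$ and $\tau=2x^3$. All numerical estimates below can be checked from the rounded values
\[
\begin{array}{llll}
x=0.783381,& x^2=0.613686,& x^3=0.480750,& x^4=0.376610,\\
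x^5=0.295029,& x^6=0.231120,& x^7=0.181055,& x^8=0.141835,\\
b=1.086332,&\gamma=0.851012,&\tau=0.961500,&\tau^2=0.924482.
\end{array}
\]
Define
\[
W(G)=x^{N-e(G)}\,b^{k(G)}\,\gamma^{-c(G)},\qquad \rho(G)=\frac{a(G)}{W(G)}.
\]
Both quantities are multiplicative over disjoint unions of marked graphs.

An edge is \emph{useless} if it lies in no acyclic perfect matching. A nonempty marked graph is \emph{reduced} if it is connected and has no useless edge.

\begin{theorem}\label{thm:marked}
Every marked graph $G$ satisfies $\rho(G)\leq1$. If $G$ is reduced and $\rho(G)=1$, then $G$ is $K_{3,3}$ with $k(G)=2$, or the cube with $k(G)=1$.
\end{theorem}

The proof needs some preliminary observations.

\medskip\noindent\textit{Small cases.}
If $k(G)=0$, then $M$ is the only acyclic perfect matching, so $\rho(G)\leq\gamma$ for nonempty $G$. A single edge also has $\rho\leq\gamma$. A 4-cycle with exactly one marked edge has $\rho=\tau$ and is called a \emph{tight square}. Every other 4-cycle has $\rho\leq\tau/b<\tau^2$.

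\medskip\noindent\textit{Reduced graphs.}
A reduced graph with $N\geq2$ is an elementary bipartite graph. Hence it is 2-connected, and every nonempty proper subset $X$ of one side has more than $|X|$ neighbours \cite[Section 4.1]{LP}. In particular, a nonempty proper balanced set is left by an edge at one of its rows and by an edge at one of its columns. For any edge $vw$, each component of $G-v-w$ is balanced and adjacent to both $v$ and $w$, so
\begin{equation}\label{eq:comp}
c(G-v-w)\leq\min\{d(v),d(w)\}-1.
\end{equation}

\noindent\textit{Charging a choice.}
Let $S$ be a balanced set with $n$ rows that meets $\ell$ edges, $h$ of them marked. Then
\begin{equation}\label{eq:delete}
\frac{W(G-S)}{W(G)}=x^{\ell-n}\,b^{h-n}\,\gamma^{c(G)-c(G-S)}.
\end{equation}
An acyclic perfect matching with no edge leaving $S$ restricts to an acyclic perfect matching of $G-S$.

Let $p(vw)$ be the number of acyclic perfect matchings containing $vw$, divided by $W(G)$. For every vertex $v$ it follows that
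\begin{equation}\label{eq:branch}
\begin{gathered}
\rho(G)=\sum_{w\sim v}p(vw),\\
p(vw)\leq x^{d(v)+d(w)-2}\,b^{\eta(vw)}\,\gamma^{c(G)-c(G-v-w)}\,\rho(G-v-w).
\end{gathered}
\end{equation}
Here $\eta(vw)+1$ is the number of marked edges meeting $\{v,w\}$. Thus $\eta(vw)\leq1$, and $\eta(vw)\leq0$ if the edge $vw$ is marked or has an unmarked end.

\medskip\noindent\textit{Blocks.}
Suppose that $a(G)>0$. Delete useless edges one at a time, in some fixed order, until none is left. The resulting components are reduced and are called the \emph{blocks} of $G$. Call $G$ \emph{exceptional} if every deleted edge is a marked bridge and some block is a tight square. A 2-connected exceptional graph is itself a tight square.

\begin{lemma}\label{l:blocks}
If $G$ has blocks $B_1,\dots,B_r$, then $\rho(G)\leq\kappa\prod_i\rho(B_i)$ with $\kappa\leq1$. Moreover, $\kappa\leq1/b$ unless all deleted edges are marked bridges, and $\kappa\leq\gamma$ unless all deleted edges are bridges.
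\end{lemma}
\begin{proof}
Deleting a useless edge does not decrease $a$. Deleting a non-bridge multiplies $W$ by $x$ if the edge is unmarked and by $\gamma$ if it is marked. For a bridge the corresponding factors are $1/b$ and $1$. Finally, $x<\gamma<1/b$.
\end{proof}

\section{Marked graphs with a vertex of degree two}\label{sec:two}
Theorem~\ref{thm:marked} is proved by induction on the number of edges. In this section and the next, assume that $\rho\leq1$ for all marked graphs with fewer than $e_0$ edges. Every graph considered has at most $e_0$ edges.

\begin{lemma}\label{l:local}
Let $v$ be a vertex of degree two in a marked graph $G$, with neighbours $w$ and $z$.
\begin{itemize}
\item[(a)] If $v$ lies in no 4-cycle, then $\rho(G)\leq\gamma$. If in addition $v$ is marked, then $\rho(G)\leq x$.
\item[(b)] If $w,z$ are cubic twins, then $\rho(G)\leq\tau\max\{\rho(G-v-w),\rho(G-v-z)\}$.
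\item[(c)] Suppose that $G$ is reduced, $vw$ is marked, and $w,z$ are cubic with exactly one common neighbour besides $v$. Let $y$ be the neighbour of $w$ not adjacent to $z$. Replacing $yw$ by an unmarked edge $yz$ gives a reduced graph with the same value of $\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Delete $v$ and identify $w$ with $z$. The new graph is simple, its perfect matchings correspond to those of $G$, and $e-N$ drops by one. If $v$ is marked, keep all remaining marks. This preserves $k$ and acyclicity, so $\rho(G)\leq x$. If $v$ is unmarked, remove the marks at $w$ and $z$. Then acyclic matchings stay acyclic and $k$ grows by at most one, so $\rho(G)\leq xb=\gamma$.

(b) Neither deletion changes the number of components. If $v$ is unmarked, apply (\ref{eq:branch}). Otherwise let $vw$ be marked. An acyclic perfect matching containing $vz$ contains some edge $yw$, and $yz$ is not marked. Replacing $\{yw,vz\}$ by $\{yz,vw\}$ only shortens the path $ywvz$ of $Q\cup M$ to an edge. This map is injective and preserves acyclicity. Hence $p(vz)\leq p(vw)\leq x^3\rho(G-v-w)$.

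(c) The same replacement gives a bijection between the acyclic perfect matchings of the two graphs, and $W$ is unchanged. Every edge of the new graph is used. In particular, $vz$ is used together with the edge joining $w$ to the other common neighbour.
\end{proof}

\begin{lemma}\label{l:ear}
Let $G$ be reduced and not a 4-cycle, and let $vwuz$ be a 4-cycle in $G$ with $d(v)=d(w)=2$. Put $G'=G-v-w$ and $G''=G'-u-z$, and let $h$ be the number of marked edges meeting the cycle. Then $d(u),d(z)\geq3$, the graph $G'$ is 2-connected, at most one edge of the cycle is marked, and
\[
\rho(G)\leq x^2\rho(G')+\theta\rho(G''),\qquad
\theta=\begin{cases}
x^4b^{h-2}&\text{if both of $u,z$ are cubic},\\
x^5b&\text{if exactly one is cubic},\\
x^5&\text{if neither is cubic}.
\end{cases}
\]
\end{lemma}
\begin{proof}
The first two statements follow from the 2-connectivity of $G$, since the path $zvwu$ can be replaced by the edge $zu$. If two opposite edges of the cycle were marked, then $uz$ or $vz$ would be useless. So at most one is marked. In particular $\eta(vw)\leq0$, and $p(vw)\leq x^2\rho(G')$.

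A perfect matching containing $vz$ also contains $wu$. With $c=c(G'')$, equation (\ref{eq:delete}) gives
\[
p(vz)\leq x^{d(u)+d(z)-2}\,b^{h-2}\,\gamma^{1-c}\rho(G'').
\]
Here $h\leq3$. Also $c\leq\min\{d(u),d(z)\}-2$, by (\ref{eq:comp}) applied to $uz$. This proves the first two cases. In the third, the coefficient is at most $x^6b<x^5$ if $c=1$, and at most $x^{2c+2}b\gamma^{1-c}\leq x^5$ if $c\geq2$.
\end{proof}

\begin{lemma}\label{l:two}
If a marked graph $G$ has a vertex of degree at most two, then $\rho(G)\leq\tau$. Moreover, $\rho(G)\leq\tau^2$ unless $G$ is exceptional and one of its blocks is a tight square containing all such vertices.
\end{lemma}
\begin{proof}
Use induction on $e(G)$, and assume $a(G)>0$. If $G$ is not reduced, apply the inductive hypothesis to its blocks and use Lemma~\ref{l:blocks}.

By the small cases, it remains to prove $\rho(G)\leq\tau^2$ when $G$ is reduced, $N\geq3$ and $k(G)\geq1$. Let $v$ have degree two, with neighbours $w,z$, where $d(w)\leq d(z)$. By Lemma~\ref{l:local}(a), assume that $v$ lies in a 4-cycle. By (\ref{eq:comp}), both $G-v-w$ and $G-v-z$ are connected. At most one edge at $v$ has $\eta=1$.

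\smallskip\noindent\textit{Case 1: $d(w)=2$.} Use the notation of Lemma~\ref{l:ear}. If neither of $u,z$ is cubic, then $\rho(G)\leq x^2+x^5<0.91$. If exactly one is cubic, then $G'$ has a vertex of degree two and is not a 4-cycle, so $\rho(G)\leq x^2\tau^2+x^5b<0.89$.

Now let $u$ and $z$ both be cubic, with third neighbours $u_1$ and $z_1$. Note that $h=3$ only if $vw$, $uu_1$ and $zz_1$ are all marked.

If $u_1z_1$ is not an edge, then $u$ lies in no 4-cycle of $G'$. By Lemma~\ref{l:local}(a), $\rho(G)\leq x^3+x^4b<0.9$ when $h=3$, and $\rho(G)\leq x^2\gamma+x^4<0.9$ when $h\leq2$.

If $u_1z_1$ is an edge, then $h\leq2$, since otherwise this edge would be useless. If $G''$ is an edge or a 4-cycle, then $G$ is a ladder with three or four rungs, and $\rho(G)\leq\max\{3x^5,5x^7\}<0.91$. Otherwise $G'$ and $G''$ are 2-connected and are not 4-cycles. If $G''$ has a vertex of degree two, then $\rho(G)\leq(x^2+x^4)\tau^2<\tau^2$.

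So assume that $d(u_1),d(z_1)\geq4$. A perfect matching either matches $\{v,w,u,z\}$ internally, in one of two ways, or contains $uu_1$, $zz_1$ and $vw$. At most three marked edges meet these six vertices. By (\ref{eq:comp}), deleting them leaves $c\leq\min\{d(u_1),d(z_1)\}-2$ components. Hence
\[
\rho(G)\leq2x^4+x^{d(u_1)+d(z_1)}\gamma^{1-c}\leq2x^4+x^8/\gamma<0.92.
\]

\noindent\textit{Case 2: $d(w)=d(z)=3$.} Both $G-v-w$ and $G-v-z$ have a vertex of degree two. If $v$ is unmarked or $w,z$ are twins, then $\rho(G)\leq\tau^2$ by (\ref{eq:branch}) or Lemma~\ref{l:local}(b). Otherwise Lemma~\ref{l:local}(c) leads to Case 1.

\smallskip\noindent\textit{Case 3: $d(w)\geq3$ and $d(z)\geq4$.} If $d(w)=3$, then $w$ has degree two in $G-v-z$, so $\rho(G)\leq x^3b+x^4\tau<0.89$. Otherwise $\rho(G)\leq x^4(1+b)<0.79$.
\end{proof}

\begin{lemma}\label{l:twotwo}
Suppose that $G$ and $v$ are as in Lemma~\ref{l:local}(c), or as in Lemma~\ref{l:ear} with $u,z$ not both cubic. If another vertex on the same side as $v$ has degree two, then $\rho(G)<0.876$.
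\end{lemma}
\begin{proof}
Lemma~\ref{l:local}(c) reduces the first situation to the second. The other vertex of degree two survives in $G'$ and $G''$, and $G'$ is 2-connected and not a 4-cycle. By Lemmas~\ref{l:ear} and~\ref{l:two}, $\rho(G)\leq x^2\tau^2+x^5b\tau<0.876$.
\end{proof}

\section{Marked graphs with minimum degree three}\label{sec:three}
\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Let $G$ have $e_0$ edges. By Lemmas~\ref{l:blocks} and~\ref{l:two} and the small cases, assume that $G$ is reduced, has minimum degree at least three, and has $k=k(G)\geq1$.

The cube has nine perfect matchings and $W=9b^{k-1}$. The graph $K_{3,3}$ has six perfect matchings and $W=6b^{k-2}$. When $k=1$, only five of these six are acyclic, and $5b<6$. So the theorem holds for these two graphs.

Suppose that $G$ is neither of them and that $\rho(G)\geq1$. A contradiction is reached through five claims.

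\begin{claim}\label{c:degree}
Every vertex has degree three or four.
\end{claim}
Applying the inductive hypothesis to $G-f$ gives $p(f)\geq\rho(G)-x$ for an unmarked edge $f$, and $p(f)\geq\rho(G)-\gamma$ for a marked one. Summing over five edges at one vertex would give $\rho(G)\leq x+\gamma/4<0.997$.

\begin{claim}\label{c:cut}
At least three edges leave every nonempty proper balanced set.
\end{claim}
Otherwise let $H_1$ be induced by a smallest such set left by only two edges, and let $H_2=G-H_1$. Both graphs are connected. Let $j$ of the two cut edges be marked. Let $\ell_i$ be the number of edges of $H_i$ meeting the ends of the cut edges, and let $c_i\geq1$ be the number of components left when these two ends are deleted from $H_i$. These components are balanced.

Put $\rho_i=\rho(H_i)$ and $\sigma_i=x^{\ell_i-1}\gamma^{1-c_i}$. A perfect matching uses both cut edges or neither, and at most $4-j$ marked edges meet their four ends. Hence
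\[
\rho(G)\leq xb^{j-1}\rho_1\rho_2+xb^{1-j}\sigma_1\sigma_2.
\]

The minimality of $H_1$ gives $\ell_1\geq\max\{4,3c_1\}$. If $\ell_1=4$, then $H_1$ has a vertex of degree two. So $(\rho_1,\sigma_1)$ is bounded coordinatewise by $(\tau,x^3)$ or by $(1,x^4)$.

Similarly, $\ell_2\geq\max\{3,2c_2\}$, and $\ell_2\geq5$ unless $H_2$ has a vertex of degree two. So $(\rho_2,\sigma_2)$ is bounded by $(\tau,x^2)$ or by $(1,x^4/\gamma)$.

In all four combinations the estimate is largest for $j=2$. The resulting bounds for $\rho(G)$ are
\begin{align*}
\gamma\tau^2+x^6/b&<0.9996,&\gamma\tau+x^7/b&<0.99,\\
\gamma\tau+x^8/(b\gamma)&<0.98,&\gamma+x^9/(b\gamma)&<0.98.
\end{align*}
This proves the claim.

\begin{claim}\label{c:square}
Let $vw$ be an edge with $v$ cubic. Then $G-v-w$ is connected. If $w$ is also cubic, then $G-v-w$ is not exceptional.
\end{claim}
At most five edges leave $\{v,w\}$, so Claim~\ref{c:cut} gives connectivity.

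Suppose that $w$ is cubic and $G-v-w$ is exceptional, with tight square $B$. The ends of the marked edge of $B$ meet no deleted bridge, so they receive two of the four edges leaving $\{v,w\}$. Each of the other two vertices of $B$ receives such an edge or meets a bridge. The part beyond a bridge is balanced, so by Claim~\ref{c:cut} it receives at least two edges from $\{v,w\}$. Only two edges are available, so there is no bridge. Then $G=K_{3,3}$, which was excluded.

\begin{claim}\label{c:near}
If a cubic vertex $w$ is unmarked or has an unmarked neighbour, then all its neighbours are cubic.
\end{claim}
At most one edge at $w$ has $\eta=1$. Apply (\ref{eq:branch}) at $w$. If no neighbour is cubic, then $\rho(G)\leq x^5(2+b)<0.92$. If exactly one is cubic, then Lemma~\ref{l:two} gives $\rho(G)\leq x^4b+2x^5\tau<0.98$.

Suppose that $w$ has cubic neighbours $q,q'$ and a neighbour $r$ of degree four. By Claim~\ref{c:square} and Lemma~\ref{l:two}, both $G-w-q$ and $G-w-q'$ have $\rho\leq\tau^2$. If the same holds for $G-w-r$, then
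\[
\rho(G)\leq\tau^2\bigl(x^4(1+b)+x^5\bigr)<0.9992.
\]

Otherwise $G-w-r$ is exceptional, with a tight square $qyq'u$ whose marked edge meets $y$. Then the neighbours of $y$ in $G$ are $q,q',r$. The vertex $r$ has a neighbour outside the square other than $w$, and a bridge can leave the square only at $u$. By Claim~\ref{c:cut}, both remaining edges of $r$ go to the part beyond this bridge. So $ru$ is not an edge.

It follows that $q'$ lies in no 4-cycle of $G-w-q$, and $q$ lies in no 4-cycle of $G-w-q'$. By Lemma~\ref{l:local}(a), $\rho(G)\leq\gamma x^4(1+b)+x^5b\tau<0.98$. This proves the claim.

\begin{claim}\label{c:cubic}
Every unmarked vertex $v$ is cubic.
\end{claim}
Otherwise $v$ and, by Claim~\ref{c:near}, all its neighbours have degree four. By Claim~\ref{c:cut}, deleting $v$ and a neighbour leaves at most two components. If one component is left for every neighbour, then $\rho(G)\leq4x^6<1$.

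So let $G-v-w$ have components $H$ and $H'$, where $w$ is a neighbour of $v$. By Claim~\ref{c:cut}, they can be named so that $H$ has one edge to $v$ and two to $w$, while $H'$ has two edges to $v$ and one to $w$. Then $p(vw)\leq x^6/\gamma$.

For the neighbour $z\in H$ of $v$, the other three neighbours of $v$ lie in one component of $G-v-z$. So this graph is connected and $p(vz)\leq x^6$. For a neighbour $z\in H'$, every perfect matching of $G-v-z$ matches $w$ into $H'$. The two edges from $w$ to $H$ are then useless and lie on a cycle, so $\rho(G-v-z)\leq\gamma$ and again $p(vz)\leq x^6$. Therefore $\rho(G)\leq3x^6+x^6/\gamma<0.97$, which proves the claim.

\medskip
Now fix an unmarked row $v$, with neighbours $w_1,w_2,w_3$. Let $y_i,y_i'$ be the other neighbours of $w_i$. By Claims~\ref{c:near} and~\ref{c:cubic}, all these vertices are cubic. Put $G_i=G-v-w_i$. By Claim~\ref{c:square} and Lemma~\ref{l:two}, $\rho(G_i)\leq\tau^2$. Also
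\begin{equation}\label{eq:three}
\rho(G)\leq x^4\bigl(\rho(G_1)+\rho(G_2)+\rho(G_3)\bigr),
\end{equation}
where the $i$th term may be divided by $b$ if $w_i$ is unmarked. Since $\tau^2/b=\gamma$ and $x^4(2\gamma+\tau^2)<0.99$, it follows that
\begin{equation}\label{eq:atmost}
\text{at most one $w_i$ is unmarked, and at most one $G_i$ has $\rho(G_i)\leq\gamma$.}
\end{equation}

\noindent\textit{No two of the $w_i$ are twins.}
Suppose that $w_1,w_2$ are twins. If $y_1,y_1'$ have different third neighbours, then Lemma~\ref{l:local}(a) gives $\rho(G_1),\rho(G_2)\leq\gamma$, contrary to (\ref{eq:atmost}). So they have a common third neighbour $z$, and $z\neq w_3$ because $G\neq K_{3,3}$.

In $G_1$, the set $\{y_1,y_1',w_2,z\}$ is a union of blocks. As $G_1$ is not exceptional, $\rho(G_1)\leq\tau/b$, and likewise $\rho(G_2)\leq\tau/b$. In $G_3$, the edge $y_1z$ is useless and lies on a cycle, so $\rho(G_3)\leq\gamma$. Now (\ref{eq:three}) gives $\rho(G)<0.99$, a contradiction.

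By (\ref{eq:atmost}) and Lemma~\ref{l:local}(a), each pair $y_i,y_i'$ has a common neighbour $z_i\neq w_i$. Since the $w_i$ are not twins, $z_i\notin\{w_1,w_2,w_3\}$. So if $w_i$ and $w_j$ share a neighbour other than $v$, its third neighbour is $z_i=z_j$.

\medskip\noindent\textit{In that situation $z_i$ has degree four.}
Suppose that $y_1=y_2$ and that $z_1$ is cubic. The set $R=\{v,y_1,y_1',y_2',w_1,w_2,z_1\}$ induces a cube minus a vertex. Three edges leave $R$, one at each of $v,y_1',y_2'$. A perfect matching uses exactly one of them, and then has three choices inside $R$.

Let $z$ be a column receiving $\mu\geq1$ of these edges. Since $G$ is not the cube, $\mu\leq2$. The set $S=R\cup\{z\}$ meets at least $15-\mu$ edges. At most four of them are marked, because $v$ is unmarked. At most five edges leave $S$, so $G-S$ is connected by Claim~\ref{c:cut}. By (\ref{eq:delete}), the matchings that match $z$ into $R$ contribute at most $3\mu x^{11-\mu}$ to $\rho(G)$. Thus
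\[
\rho(G)\leq\max\{9x^{10},\,6x^9+3x^{10}\}<0.93,
\]
a contradiction.

\medskip\noindent\textit{Each $G_i$ has $\rho(G_i)<0.876$.}
By symmetry, consider $G_1$. First suppose that it is not reduced. If a deleted edge is not a bridge, then $\rho(G_1)\leq\gamma$. Otherwise its blocks form a tree with at least two leaves. Each leaf contains a neighbour of $v$ or $w_1$, which has degree two in $G_1$. As $G_1$ is not exceptional, Lemmas~\ref{l:blocks} and~\ref{l:two} give $\rho(G_1)\leq\max\{\tau^2/b,\tau^4\}<0.86$.

Now let $G_1$ be reduced. Both $w_2$ and $w_3$ have degree two in it. If one of them shares a neighbour other than $v$ with $w_1$, then $z_1$ has degree four and Lemma~\ref{l:twotwo} applies. So assume that their neighbours are cubic in $G_1$. Lemma~\ref{l:twotwo} also applies if one of $w_2,w_3$ is marked and its two neighbours are not twins.

In the remaining case, by (\ref{eq:atmost}), it may be assumed that $y_3,y_3'$ are twins, and that either $w_2$ is unmarked or $y_2,y_2'$ are twins. Neither $y_3$ nor $y_3'$ is adjacent to $w_2$, since $w_2,w_3$ are not twins. Apply (\ref{eq:branch}) with (\ref{eq:comp}), or Lemma~\ref{l:local}(b), at $w_2$. Then apply Lemma~\ref{l:local}(b) at $w_3$. This gives $\rho(G_1)\leq\tau^2\rho(H)$, where $H$ has at least three rows of degree at most two. By Lemma~\ref{l:two}, $\rho(G_1)\leq\tau^4<0.86$.

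\medskip
Finally, (\ref{eq:three}) gives $\rho(G)<3x^4\cdot0.876<1$. This contradiction completes the proof.
\end{proof}

\section{Paths and cycles in digraphs with fixed number of arcs}\label{sec:paths}
\begin{theorem}\label{thm:paths}
A digraph $D$ with $m\geq1$ arcs has at most $9^{m/9}$ directed paths from $s$ to $t$. Equality holds if and only if, apart from isolated vertices, $D$ is a string of 3-diamonds from $s$ to $t$.
\end{theorem}
\begin{proof}
Deleting an arc that lies on no $s$--$t$ path keeps the number of paths and strictly decreases the bound. So assume that every arc and every vertex lies on such a path.

Form a marked graph $G$ with a row $u^+$ for each $u\neq t$ and a column $u^-$ for each $u\neq s$. For each arc $uv$ add an unmarked edge $u^+v^-$, and for each $u\neq s,t$ add a marked edge $u^+u^-$.

A perfect matching of $G$ describes an $s$--$t$ path together with a family of directed cycles, all vertex-disjoint. Its marked edges correspond to the unused vertices. It is acyclic exactly when the family is empty, so $a(G)$ is the number of $s$--$t$ paths. Since $c(G)=k(G)=1$ and $e(G)-N=m-1$,
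\[
W(G)=x^{1-m}b/\gamma=9^{m/9}.
\]
The bound now follows from Theorem~\ref{thm:marked}, and strings of 3-diamonds attain it.

Suppose that equality holds. By Lemma~\ref{l:blocks}, $G$ consists of $r$ blocks with $\rho=1$, joined by $r-1$ marked bridges. The values of $k$ on the blocks are positive and sum to $r$. By Theorem~\ref{thm:marked}, every block is a cube with $k=1$ in which all nine perfect matchings are acyclic.

The two unmarked vertices of such a block are not adjacent, since only one of the three perfect matchings through an edge joining them would be acyclic. So they are antipodal. The other six vertices form a hexagon with alternate edges marked, which encodes a directed triangle. Each block therefore encodes a 3-diamond. The bridges meet a block only at its unmarked row and its unmarked column, so the 3-diamonds form a string.
\end{proof}

\begin{corollary}\label{cor:cycles}
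A digraph with $m$ arcs has at most $2\cdot9^{m/9}$ directed cycles.
\end{corollary}
\begin{proof}
Use induction on $m$. If every vertex meets at most two arcs, then there are at most $m/2$ cycles. Otherwise let $v$ meet at least three arcs. Split $v$ into a vertex $s$ with its outgoing arcs and a vertex $t$ with its incoming arcs. By Theorem~\ref{thm:paths}, at most $9^{m/9}$ cycles contain $v$. By the inductive hypothesis, at most $2\cdot9^{(m-3)/9}<9^{m/9}$ cycles avoid $v$.
\end{proof}

\section{Examples of digraphs with $0.85\cdot9^{m/9}$ paths}\label{sec:example}
The Fibonacci digraphs with $3,5,7,11,13$ arcs have $2,3,5,13,21$ paths, respectively. Strings of at most two of them cover every nonzero residue modulo $9$:
\[
\begin{array}{c|cccccccc}
\text{arcs}&3&5&6&7&8&10&11&13\\\hline
\text{paths}&2&3&4&5&6&10&13&21
\end{array}
\]
Each entry with $q$ arcs has at least $\gamma\cdot9^{q/9}$ paths. Appending 3-diamonds gives $P(m)\geq0.85\cdot9^{m/9}$ for every $m\geq5$.

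For $m\geq5$ these digraphs have no arc from $s$ to $t$. Identifying $s$ with $t$ therefore gives a digraph in which the paths become distinct cycles. This completes the proof of (\ref{eq:main}).

\section{Concluding remarks}
Theorem~\ref{thm:marked} also bounds systems of paths. Let $D$ be a weakly connected digraph with $m$ arcs, $k$ specified vertices of in-degree zero and $k$ specified vertices of out-degree zero. The construction of Section~\ref{sec:paths} shows that at most $\gamma^{k-1}9^{m/9}$ systems of $k$ disjoint paths join the first set to the second.

Appending a 3-diamond shows that $P(m+9)\geq9P(m)$. By (\ref{eq:main}), the ratio $P(m)/9^{m/9}$ therefore converges along each residue class modulo $9$ to a limit in $[0.85,1]$. The limit is $1$ for the class of multiples of $9$, and the other eight limits remain to be found.

\begin{conjecture}
For all sufficiently large $m$, $P(m+9)=9P(m)$.
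\end{conjecture}

\begin{thebibliography}{9}
\bibitem{AT} A. Arman and S. Tsaturian, \emph{The maximum number of cycles in a graph with fixed number of edges}, arXiv preprint, February 2017.
\bibitem{Bregman} L. M. Br\`egman, \emph{Some properties of nonnegative matrices and their permanents}, Soviet Math. Dokl. 14 (1973), 945--949.
\bibitem{DMNNP} Z. Dvo\v{r}\'ak, N. Morrison, J. A. Noel, S. Norin and L. Postle, \emph{Bounding the number of cycles in a graph in terms of its degree sequence}, European J. Combin. 91 (2021).
\bibitem{GP} M. C. Golumbic and Y. Perl, \emph{Generalized Fibonacci maximum path graphs}, Discrete Math. 28 (1979), 237--245.
\bibitem{HK} P. Horak and D. Kim, \emph{Connected cubic graphs with the maximum number of perfect matchings}, J. Graph Theory 99 (2022).
\bibitem{LP} L. Lov\'asz and M. D. Plummer, \emph{Matching Theory}, North-Holland, 1986.
\bibitem{Perl} Y. Perl, \emph{Digraphs with maximum number of paths and cycles}, Networks 17 (1987), 295--305.
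\end{thebibliography}

\end{document}
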